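\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Xn}{{X_n^\sim}}
\newcommand{\Xu}{{X_{uo}^\sim}}
\newcommand{\al}{\alpha}

\title[The duality theorem for uo-convergence]{A short proof of the duality
theorem for unbounded order convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Gao, Leung and Xanthos proved that the uo-dual of a Banach lattice $X$ is the
order continuous part of $\Xn$. This note gives a short, self-contained proof
of their theorem. Both nontrivial implications are obtained from one elementary
disjointification lemma, applied once in $X$ and once in $X^*$. The argument
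also gives a quantitative form of the theorem, valid in every normed lattice.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a vector lattice. A net $(x_\al)$ in $X$ is \emph{order null} if
there is a set $D\downarrow0$ in $X$ each of whose members dominates a tail of
$(\abs{x_\al})$. It is \emph{uo-null} if $(\abs{x_\al}\wedge y)$ is order null
for every $y\in X_+$. A linear functional is \emph{order continuous} if it
tends to $0$ along every order null net.

Suppose now that $X$ is a Banach lattice, with closed unit ball $B_X$. Its
order continuous functionals form the space $\Xn$. The \emph{uo-dual} $\Xu$
consists of the linear functionals that tend to $0$ along every norm bounded
uo-null net. The \emph{order continuous part} of a Banach lattice $Y$ is the
set $Y^a$ of those $y\in Y$ for which all disjoint sequences in $[0,\abs{y}]$
tend to $0$ in norm. The following is the main theorem of Gao, Leung and
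Xanthos in \cite{GLX:18}, on which their results on preduals and on convex
functionals are based.

\begin{theorem}[{\cite[Theorem~2.3]{GLX:18}}]\label{main}
Every Banach lattice $X$ satisfies $\Xu=(\Xn)^a$. More precisely, the following
conditions on $\phi\in\Xn$ are equivalent:
\begin{enumerate}
\item\label{c1} $\phi\in\Xu$,
\item\label{c2} $\phi$ tends to $0$ along every norm bounded uo-null sequence,
\item\label{c3} $\phi$ tends to $0$ along every norm bounded disjoint sequence,
\item\label{c4} $\norm{\phi_n}\to0$ whenever $(\phi_n)$ is a disjoint sequence
in $[0,\abs{\phi}]$.
\end{enumerate}
\end{theorem}

The proof in \cite{GLX:18} assembles three earlier results. That disjoint
sequences are uo-null is quoted from \cite[Corollary~3.6]{GTX:17}. The
implication \eqref{c3}$\implies$\eqref{c1} rests on the approximation theorem
\cite[Theorem~4.36]{AB:06}, which turns \eqref{c3} into a uniform estimate
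$\sup_{x\in B_X}\abs{\phi}((\abs{x}-u)^+)\leq\varepsilon$ for a suitable
$u\in X_+$. The equivalence of \eqref{c3} and \eqref{c4} is a case of the
duality theorem for disjoint sequences in solid subsets of $X$ and $X^*$
(\cite[Theorem~2.3.3]{MN:91}; see also Burkinshaw and Dodds \cite{BD:77}). The
extensions to other unbounded convergences by Wang, Chen and Chen \cite{WCC:20}
invoke the same three results.

The proof below invokes none of them. It is the single cycle
\eqref{c1}$\implies$\eqref{c2}$\implies$\eqref{c3}$\implies$\eqref{c4}$\implies$\eqref{c1},
and the uniform estimate never appears. The point is that
\eqref{c3}$\implies$\eqref{c4} and \eqref{c4}$\implies$\eqref{c1} are the same
argument, with the roles of vectors and functionals exchanged. In \S2, we
isolate this argument as Lemma~\ref{disj}. In \S3, we deduce
Theorem~\ref{main} and read off a quantitative version.

The lemma combines two known devices. Subtracting summably small overlaps to
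obtain disjoint vectors is the Kadec--Pe{\l}czy\'nski argument, in the form
given by Deng, O'Brien and Troitsky \cite[Theorem~3.2]{DOT:17}. We also follow
their way of selecting a sequence from a net. Splitting a vector by the
Riesz--Kantorovich formula with summable errors comes from the usual proof of
Nakano's theorem on carriers \cite[Theorem~1.67]{AB:06}. For exactly disjoint
functionals, Lemma~\ref{disj} could also be derived from that theorem.

\medskip

Our terminology is that of \cite{AB:06}. Apart from lattice identities, we use
only the following basic facts, which can be found in \cite{AB:06,MN:91}. For
order bounded functionals $p,q$ on a vector lattice $E$ and $e\in E_+$, the
Riesz--Kantorovich formulas state that
\begin{align}
(p\wedge q)(e)&=\inf\{p(a)+q(b):a,b\in E_+,\ a+b=e\},\label{rk1}\\
\abs{p}(e)&=\sup\{p(y):\abs{y}\leq e\}.\label{rk2}
\end{align}
For a Banach lattice $X$, the space $\Xn$ is a closed ideal of $X^*$. Finally,
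the evaluation mapping $j:X\to X^{**}$ is a lattice homomorphism, and each
$j(x)$ is order continuous on $X^*$.

\section{Disjointification in Archimedean vector lattices}

We start from a classical form of the Archimedean property
(cf.~\cite[Theorem~22.5]{LZ:71}), and include its proof.

\begin{lemma}\label{arch}
Let $E$ be an Archimedean vector lattice and $e\in E_+$. Let $(s_m)$ be an
increasing sequence in $[0,e]$, and let $U$ be the set of its upper bounds in
$[0,e]$. Then
$$D:=\{z-s_m:z\in U,\ m\geq1\}\downarrow0.$$
\end{lemma}

\begin{proof}
Since $U$ is closed under finite infima, the set $D\subset E_+$ is directed
downwards. If $h\geq0$ is a lower bound of $D$, then $z-h\in U$ for every
$z\in U$. Starting from $e\in U$, we get $e-kh\geq0$ for all $k\geq1$. Hence
$h=0$.
\end{proof}

The next lemma says that almost disjoint functionals are almost concentrated on
disjoint vectors.

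\begin{lemma}\label{disj}
Let $E$ be an Archimedean vector lattice, $(e_n)$ a sequence in $E_+$, and
$(p_n)$ a sequence of positive order continuous functionals on $E$. Suppose
that
$$(p_n\wedge p_k)(e_n\vee e_k)<2^{-n-k}\quad\mbox{whenever }k<n.$$
Then there is a disjoint sequence $(d_n)$ such that $0\leq d_n\leq e_n$ and
$p_n(e_n-d_n)\to0$.
\end{lemma}

\begin{proof}
For each pair $k<n$, use \eqref{rk1} to choose $a_{nk},a_{kn}\in E_+$ with
$$a_{nk}+a_{kn}=e_n\vee e_k\quad\mbox{and}\quad
p_n(a_{nk})+p_k(a_{kn})<2^{-n-k}.$$
Put $a_{nn}=0$. Fix $n$, and consider the increasing sequence
$$s_m=e_n\wedge2(a_{n1}+\dots+a_{nm}),\quad m\geq1.$$
It satisfies $p_n(s_m)\leq2\cdot2^{-n}$ for all $m$. By Lemma~\ref{arch} and
the order continuity of $p_n$, it has an upper bound $z_n\in[0,e_n]$ such that
$p_n(z_n-s_m)<2^{-n}$ for some $m$. Put $d_n=e_n-z_n$. Then
$0\leq d_n\leq e_n$ and $p_n(e_n-d_n)<3\cdot2^{-n}$.

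If $k\neq n$, then $z_n\geq e_n\wedge2a_{nk}$ and $e_n\leq a_{nk}+a_{kn}$, so
that
$$d_n\leq(e_n-2a_{nk})^+\leq(a_{kn}-a_{nk})^+.$$
Exchanging $n$ and $k$ gives $d_k\leq(a_{kn}-a_{nk})^-$. Thus
$d_n\wedge d_k=0$.
\end{proof}

\section{Identification of the uo-dual}

\begin{proof}[Proof of Theorem~\ref{main}]
An order null net is uo-null and has a norm bounded tail, so $\Xu\subset\Xn$.
As $\Xn$ is an ideal of $X^*$, condition \eqref{c4} says exactly that
$\phi\in(\Xn)^a$. It is therefore enough to prove that the four conditions are
equivalent. The implication \eqref{c1}$\implies$\eqref{c2} is trivial.

\smallskip
\eqref{c2}$\implies$\eqref{c3}. We check that every disjoint sequence $(x_n)$
is uo-null. Given $y\in X_+$, put
$$s_m=\sum_{n=1}^m(\abs{x_n}\wedge y)=\bigvee_{n=1}^m(\abs{x_n}\wedge y)\leq y.$$
If $z$ is an upper bound of $(s_m)$, then $\abs{x_n}\wedge y\leq z-s_m$ for all
$n>m$. By Lemma~\ref{arch}, $(\abs{x_n}\wedge y)$ is order null.

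\smallskip
\eqref{c3}$\implies$\eqref{c4}. Let $(\phi_n)$ be a disjoint sequence in
$[0,\abs{\phi}]\subset\Xn$. Choose $0\leq x_n\in B_X$ with
$\norm{\phi_n}\leq\phi_n(x_n)+\frac1n$. Apply Lemma~\ref{disj} with
$$E=X,\qquad e_n=x_n,\qquad p_n=\phi_n.$$
It yields disjoint vectors $d_n\in[0,x_n]$ with $\phi_n(x_n-d_n)\to0$. By
\eqref{rk2}, there is $y_n\in[-d_n,d_n]$ with
$\phi_n(d_n)\leq\abs{\phi}(d_n)\leq\phi(y_n)+\frac1n$. Then $(y_n)$ is a
disjoint sequence in $B_X$, and
\begin{equation}\label{est1}
\norm{\phi_n}\leq\phi(y_n)+\phi_n(x_n-d_n)+\tfrac2n.
\end{equation}
By \eqref{c3}, the right-hand side tends to $0$.

\smallskip
\eqref{c4}$\implies$\eqref{c1}. Suppose that \eqref{c1} fails. Then there are
$\varepsilon>0$ and a uo-null net $(x_\al)$ in $B_X$ such that
$\abs{\phi(x_\al)}>\varepsilon$ for a cofinal set of indices. Since
$\abs{\phi}$ is order continuous, $\abs{\phi}(\abs{x_\al}\wedge y)\to0$ for
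every $y\in X_+$. We can thus choose $u_n=\abs{x_{\al_n}}$ inductively so that
$$\abs{\phi}(u_n)>\varepsilon\quad\mbox{and}\quad
\abs{\phi}(u_n\wedge u_k)<2^{-n-k}\ \mbox{ for all }k<n.$$
As $\big(j(u_n)\wedge j(u_k)\big)(\abs{\phi})=\abs{\phi}(u_n\wedge u_k)$, we
may apply Lemma~\ref{disj} with
$$E=X^*,\qquad e_n=\abs{\phi},\qquad p_n=j(u_n).$$
It yields disjoint functionals $\phi_n\in[0,\abs{\phi}]$ with
$(\abs{\phi}-\phi_n)(u_n)\to0$. Hence
\begin{equation}\label{est2}
\liminf_n\norm{\phi_n}\geq\liminf_n\phi_n(u_n)\geq\varepsilon,
\end{equation}
and \eqref{c4} fails.
\end{proof}

The four implications make no use of norm completeness. Indeed, for any normed
lattice $X$, the order continuous members of $X^*$ form an ideal of $X^*$, and
$j$ has the properties recalled in \S1. Nor is any constant lost along the
cycle. This gives the following refinement.

\begin{corollary}
Let $X$ be a normed lattice, and let $\phi\in X^*$ be order continuous. Let
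$c_1$, $c_2$ and $c_3$ be the suprema of $\limsup_\al\abs{\phi(x_\al)}$ over,
respectively, all uo-null nets, all uo-null sequences and all disjoint
sequences in $B_X$. Let $c_4$ be the supremum of $\limsup_n\norm{\phi_n}$ over
all disjoint sequences $(\phi_n)$ in $[0,\abs{\phi}]$. Then $c_1=c_2=c_3=c_4$.
\end{corollary}

\begin{proof}
Disjoint sequences are uo-null, so $c_3\leq c_2\leq c_1$. The construction
leading to \eqref{est1} gives $c_4\leq c_3$. The construction leading to
\eqref{est2} applies whenever $0<\varepsilon<c_1$, and gives $c_1\leq c_4$.
\end{proof}

\end{document}
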